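\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bbm}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Bim}{\mathbf{Bim}}
\newcommand{\tri}[1]{\langle #1\rangle}

\begin{document}

\title{Extra degeneracies, lax centres, and duplicial structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Garner, Lack and Slevin on duplicial
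objects. Duplicial structures on nerves of categories and bicategories are
classified by working directly with the extra degeneracy. The universal
properties of lax Hochschild homology and cohomology, and the resulting
description of the B\"ohm--\c Stefan construction, are deduced from a single
Yoneda lemma.
\end{abstract}
\maketitle

\section{Introduction}

A cyclic object in the sense of Connes \cite{Connes} is a simplicial object
whose $n$-simplices carry a compatible rotation of order $n+1$. Dwyer and Kan
\cite{DK} kept the compatibility, dropped the order and even the invertibility
of the rotation, and called the result a \emph{duplicial object}. B\"ohm and
\c Stefan \cite{BS} later showed how to obtain such objects from a distributive
law between two comonads.

Garner, Lack and Slevin \cite{GLS} proved two pairs of theorems about where
duplicial objects come from. The first pair exhibits lax versions of zeroth
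Hochschild cohomology and homology as adjoints, and leads to a description of
the B\"ohm--\c Stefan construction as a cap product. The second pair classifies
the duplicial structures on the nerve of a category and on the nerve of a
bicategory. Each pair answers one of the main questions of that paper, so we
shall prove all four theorems, together with the description by the cap product.
No result of \cite{GLS} is assumed.

Our first goal is to reduce the Hochschild theory to one observation. If the
axioms for a bimodule are read in the order opposite to that of \cite{GLS},
then every coherence condition in question becomes an equation between 2-cells
which are determined by their components at the unit object. It follows that
cohomology is represented by the regular bimodule. Homology is obtained by
duality, and the cap product is composition. The proofs in \cite{GLS} also begin
by evaluating at the unit, but they treat the two adjunctions separately, and
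leave to the reader the comparison of cocycle conditions in each and the
identification of the B\"ohm--\c Stefan coefficients. Here these calculations
are not needed.

Our second goal, where the saving is greater, is the classification for nerves.
The argument of \cite{GLS} reformulates duplicial structure using the decalage
comonads, transfers it to lax slices by the full faithfulness of the nerve, and
passes through an intermediate structure with three families of axioms. We use
none of this. We regard the extra degeneracy as an operation which erects a cone
on each simplex, and show that the cone is the only one with certain prescribed
triangles. All the duplicial identities then follow from uniqueness, and only
one calculation with 2-cells remains. For a category, the cones amount to an
initial object in each slice. The adjunction with the fundamental groupoid
follows from this without constructing a functor or checking a triangle
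identity.

Several ingredients are old. The presentation by an extra degeneracy is due to
Dwyer and Kan, and the view of distributive laws as comonads in a 2-category to
Street \cite{Street}. Categories whose slices have initial objects are familiar
from the work of Lamarche \cite{Lamarche} and Taylor \cite{Taylor} on
poly-initial families. That a contraction forces its centre to be initial is
classical, and two-dimensional versions of this idea appear in
\cite{Chiche,JY,GHL}. The only other account of the theorems that we know is in
Slevin's thesis \cite[Chapter~5]{Slevin}, which treats categories by means of
coreflections and refers to \cite{GLS} for bicategories.

Numbered references to \cite{GLS} are to its first arXiv version. Two small
points in that version need adjusting; see Remarks~\ref{rmk:mirror}
and~\ref{rmk:unit}. The categories and bicategories under study are taken to be
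small. Section~\ref{sec:nerves} depends only on Section~\ref{sec:cones}.

\section{Duplicial structure, cones, and comonads}

This section contains only known material, in the form in which we shall use it.

\subsection{Duplicial structure and cones}\label{sec:cones}

A \emph{duplicial structure} on a simplicial object $X$ consists of maps
$t=t_n\colon X_n\to X_n$, for $n\ge0$, such that
\begin{align}
d_0t_{n+1}&=d_{n+1}, & d_{i+1}t_{n+1}&=t_nd_i \quad(0\le i\le n),\label{eq:d}\\
s_0t_n&=t_{n+1}^2s_n, & s_{i+1}t_n&=t_{n+1}s_i \quad(0\le i<n).\label{eq:s}
\end{align}
A \emph{cone operator} on $X$ consists of maps $s\colon X_n\to X_{n+1}$, for
$n\ge 0$, which on $X_n$ satisfy
\begin{equation}\label{eq:cone}
\begin{aligned}
d_0s&=1, &\qquad d_{i+1}s&=sd_i \quad(0\le i<n),\\
s_0s&=ss, &\qquad s_{i+1}s&=ss_i\quad(0\le i\le n).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cone}
The formulas $s=t_{n+1}s_n$ and $t_n=d_{n+1}s$ give a bijection between
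duplicial structures and cone operators. A family $(t_n)_{n\ge1}$ satisfying
those instances of \eqref{eq:d} and \eqref{eq:s} which do not involve $t_0$
extends uniquely to a duplicial structure.
\end{lemma}

\begin{proof}
Given $(t_n)_{n\ge1}$, put $s=t_{n+1}s_n$. Then $d_0s=d_{n+1}s_n=1$, and
\begin{gather*}
d_{i+1}s=t_nd_is_n=t_ns_{n-1}d_i=sd_i,\qquad
s_{i+1}s=t_{n+2}s_is_n=t_{n+2}s_{n+1}s_i=ss_i,\\
s_0s=t_{n+2}^2s_{n+1}s_n=t_{n+2}^2s_ns_n=t_{n+2}s_{n+1}t_{n+1}s_n=ss.
\end{gather*}
Moreover $d_{n+1}s=t_nd_ns_n=t_n$ whenever $t_n$ is given.

Given $s$, put $t_n=d_{n+1}s$. Then $t_{n+1}s_n=d_{n+2}s_{n+1}s=s$. The
simplicial identities give $d_it_{n+1}=d_{n+1}d_is$ for $i\le n+1$ and
$s_it_n=d_{n+2}s_is$ for $i\le n$. Substituting \eqref{eq:cone} in these gives
\eqref{eq:d} and \eqref{eq:s}.
\end{proof}

In this notation the first equation of \eqref{eq:s} reads
\begin{equation}\label{eq:ts}
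ts=s_0t.
\end{equation}
If $\sigma$ is an $n$-simplex of a simplicial set, we write $\sigma_i$,
$\sigma_{i,j}$, $\sigma_{i,j,k}$ for its vertices, edges and triangles, allowing
repeated indices. We number the vertices of $s\sigma$ as $-1,0,\dots,n$, so that
it is a cone with base $\sigma$ and apex $-1$. The right-hand equations of
\eqref{eq:cone} say that $s$ commutes with every simplicial operator which keeps
the last vertex. In particular
\begin{equation}\label{eq:last}
(s\sigma)_{-1,n}=s(\sigma_n),\qquad
(s\sigma)_{-1,i,n}=s(\sigma_{i,n})\quad(0\le i\le n).
\end{equation}

\subsection{Comonads}\label{sec:comonads}

Let $\bbm$ be the category of finite ordinals under ordinal sum. Its opposite is
the free strict monoidal category on a comonoid $(1,\epsilon,\delta)$
\cite[VII.5]{CWM}. Thus a strict action of $\bbm\op$ on an object of a
2-category is a comonad $g$, with $n$ acting as $g^n$.

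Let $p$ be an arrow from an object with a comonad $g$ to an object with a
comonad $g'$. A family of 2-cells $\rho_n\colon g'^np\to pg^n$ with $\rho_0=1$
and $\rho_{m+n}=\rho_mg^n\circ g'^m\rho_n$ is freely determined by $\rho_1$. By
interchange, the morphisms of $\bbm\op$ for which the family is natural are
closed under sum and composition. So it is natural in $n$ exactly when
\begin{equation}\label{eq:generators}
p\epsilon\circ\rho_1=\epsilon p,\qquad p\delta\circ\rho_1=\rho_2\circ\delta p.
\end{equation}

\subsection{The B\"ohm--\c Stefan construction}

Let $g$ and $h$ be comonads on a category $X$, with a distributive law
$\lambda\colon gh\to hg$. A \emph{right $\lambda$-coalgebra} is an object $x$
with a map $\xi\colon gx\to hx$ such that
\begin{equation}\label{eq:right}
\epsilon x\circ\xi=\epsilon x,\qquad
\delta x\circ\xi=h\xi\circ\lambda x\circ g\xi\circ\delta x.
\end{equation}
A \emph{left $\lambda$-coalgebra} is a functor $f\colon X\to P$ with a natural
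transformation $\phi\colon fh\to fg$ such that
\begin{equation}\label{eq:left}
f\epsilon\circ\phi=f\epsilon,\qquad
f\delta\circ\phi=\phi g\circ f\lambda\circ\phi h\circ f\delta.
\end{equation}
The construction of \cite{BS}, stated for comonads, equips the bar construction
$(fg^{n+1}x)_{n\ge0}$ with the operators
\begin{equation}\label{eq:BS}
t_n=\phi g^nx\circ f\lambda^nx\circ fg^n\xi,
\end{equation}
where $\lambda^n\colon g^nh\to hg^n$ is the iterate of $\lambda$. That these are
duplicial will be a consequence of Theorem~\ref{thm:BS}.

\section{Bimodules}

Fix a strict monoidal category $A$ with unit $I$. All actions will be strict.

\subsection{Right modules}

Let $\cR$ be the following 2-category. An object is a category with a right
action of $A$. An arrow is a functor $F$ with natural maps
$\kappa_{x,b}\colon F(xb)\to F(x)b$ satisfying
\[
\kappa_{x,I}=1,\qquad \kappa_{x,bc}=\kappa_{x,b}c\circ\kappa_{xb,c};
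\]
it is \emph{strict} if $\kappa$ is the identity. A composite $GF$ carries the
maps $\kappa_{Fx,b}\circ G\kappa_{x,b}$. A 2-cell $F\to F'$ is a natural
transformation $\tau$ with
$\kappa'_{x,b}\circ\tau_{xb}=\tau_xb\circ\kappa_{x,b}$.

A strict arrow $A\to Z$ has the form $b\mapsto zb$ for a unique object $z$. The
Yoneda lemma that we need is the corresponding statement about 2-cells.

\begin{lemma}\label{lem:yoneda}
If $F,G\colon A\to Z$ are arrows of $\cR$ and $G$ is strict, then
$\tau\mapsto\tau_I$ is a bijection from 2-cells $F\to G$ to morphisms
$FI\to GI$.
\end{lemma}

\begin{proof}
The condition on a 2-cell is $\tau_{bc}=\tau_bc\circ\kappa_{b,c}$. Taking $b=I$
forces $\tau_c=\tau_Ic\circ\kappa_{I,c}$. For any choice of $\tau_I$ this formula
is natural in $c$, is consistent at $c=I$, and satisfies the condition by the
axiom for $\kappa_{I,bc}$.
\end{proof}

\subsection{Bimodules and their morphisms}

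A \emph{bimodule} in the sense of \cite{GLS} is a category $X$ with a left and a
right action, and natural maps $\lambda_{a,x,b}\colon a(xb)\to(ax)b$ which are
identities if $a$ or $b$ is $I$, and satisfy
\[
\lambda_{a,x,bc}=\lambda_{a,x,b}c\circ\lambda_{a,xb,c},\qquad
\lambda_{aa',x,b}=\lambda_{a,a'x,b}\circ a\lambda_{a',x,b}.
\]
A \emph{morphism} of bimodules is a functor $p$ which preserves the right action
strictly, with natural maps $\rho_{a,x}\colon a(px)\to p(ax)$ such that
\begin{gather}
\rho_{I,x}=1,\qquad \rho_{ab,x}=\rho_{a,bx}\circ a\rho_{b,x},\label{eq:mult}\\
p\lambda_{a,x,b}\circ\rho_{a,xb}=\rho_{a,x}b\circ\lambda_{a,px,b}.\label{eq:hex}
\end{gather}
A \emph{2-cell} is a natural transformation $\tau\colon p\to p'$ with
$\tau_{xb}=\tau_xb$ and $\tau_{ax}\circ\rho_{a,x}=\rho'_{a,x}\circ a\tau_x$. We
write $\Bim_A$ for the resulting 2-category.

In \cite{GLS} these axioms are read as describing a right action on a left
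module. We read them the other way. The axioms for $\lambda$ say that
\emph{a bimodule is an object of $\cR$ with a left action of $A$ in $\cR$}. A
morphism is then a strict arrow $p$ of $\cR$ with 2-cells $\rho_a\colon ap\to pa$
of $\cR$ which are natural in $a$ and satisfy \eqref{eq:mult}. Indeed,
\eqref{eq:hex} is just the condition for $\rho_a$ to be a 2-cell.

\begin{example}
The category $A$ is a bimodule with $\lambda=1$, and so is $P\times A$ for any
category $P$. If $X$ is a bimodule then so is the functor category $[X,P]$, with
$(af)(x)=f(xa)$ and $(fa)(x)=f(ax)$, and with $\lambda_{a,f,b}$ given at $x$ by
$f\lambda_{b,x,a}$.
\end{example}

\begin{example}
Let $A=\bbm\op$. By Section~\ref{sec:comonads} and its duals, an object of $\cR$
is a category with a comonad $h$, and an arrow is a functor $F$ with a
transformation $Fh\to h'F$ respecting counits and comultiplications. A bimodule
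is a comonad $g$ in $\cR$, which is to say a distributive law
$\lambda\colon gh\to hg$ \cite{Street}. Here $nx=g^nx$, $xn=h^nx$ and
$\lambda_{n,x,1}=\lambda^nx$.
\end{example}

\subsection{Mirror images}

Let $A^\circ$ be $A\op$ with the reversed tensor product. For a bimodule $X$, let
$X^\circ$ be $X\op$ with the two actions interchanged. The maps $\lambda$ make it
a bimodule over $A^\circ$, the two displayed axioms for $\lambda$ changing
places. The mirror image of the bimodule $A$ is $A^\circ$, and that of $[X,P]$ is
$[X^\circ,P\op]$.

\section{Lax cohomology and homology}

\subsection{Cohomology}

For a bimodule $Z$, an object of $H^0(A,Z)$ is an object $z\in Z$ with maps
$\xi_a\colon az\to za$, natural in $a$, such that
\begin{equation}\label{eq:cocycle}
\xi_I=1,\qquad \xi_{ab}=\xi_ab\circ\lambda_{a,z,b}\circ a\xi_b.
\end{equation}
A morphism is a map $u\colon z\to z'$ with $ua\circ\xi_a=\xi'_a\circ au$. This is
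the lax descent object of \cite{GLS}; for $Z=A$ it is the lax centre. The
definition is its own mirror image: $H^0(A^\circ,Z^\circ)=H^0(A,Z)\op$.

\begin{theorem}[{\cite[Theorem~4.3]{GLS}}]\label{thm:cohomology}
Evaluation at $I$ is an isomorphism $\Bim_A(A,Z)\cong H^0(A,Z)$. Consequently
$H^0(A,-)$ is right 2-adjoint to $(-)\times A\colon\Cat\to\Bim_A$.
\end{theorem}

\begin{proof}
Let $p\colon A\to Z$ be the strict arrow $b\mapsto zb$. Each $pa$ is again
strict, since $\lambda=1$ in $A$. By Lemma~\ref{lem:yoneda}, therefore, 2-cells
$\rho_a\colon ap\to pa$ correspond to maps $\xi_a\colon az\to za$, with
$\rho_{a,b}=\xi_ab\circ\lambda_{a,z,b}$. Naturality in $a$ and the conditions
\eqref{eq:mult} are equations between 2-cells with strict codomain, so by the
same lemma they may be tested at $I$. There they are the naturality of $\xi$ and
the conditions \eqref{eq:cocycle}. In the same way, a 2-cell $p\to p'$ of $\cR$
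is a map $u\colon z\to z'$, and its compatibility with $\rho_a$ and $\rho'_a$,
tested at $I$, is $ua\circ\xi_a=\xi'_a\circ au$. This gives the isomorphism.
Finally $\Bim_A(P\times A,Z)\cong\Cat(P,\Bim_A(A,Z))$, 2-naturally, by currying.
\end{proof}

\begin{example}\label{ex:coalg}
Let $A=\bbm\op$. Applying Section~\ref{sec:comonads} in $\cR$, we see that the
family $\rho$ in this proof amounts to a 2-cell $\rho_1$ satisfying
\eqref{eq:generators}. Tested at $I$, these two equations are \eqref{eq:right}.
So $H^0(A,X)$ is the category of right $\lambda$-coalgebras. For the bimodule
$[X,P]$, equations \eqref{eq:right} read as \eqref{eq:left}, so $H^0(A,[X,P])$ is
the category of left $\lambda$-coalgebras with values in $P$.
\end{example}

\subsection{Homology}

The lax codescent object $H_0(A,X)$ of \cite{GLS} is the category obtained from
$X$ by freely adjoining maps $\phi_{x,a}\colon xa\to ax$, natural in both
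variables, subject to
\[
\phi_{x,I}=1,\qquad
\phi_{x,ab}=\phi_{bx,a}\circ\lambda_{b,x,a}\circ\phi_{xa,b}.
\]
The images of these relations under a functor to $P$ are precisely
\eqref{eq:cocycle} for the bimodule $[X,P]$. The definition therefore says that
\begin{equation}\label{eq:uct}
\Cat(H_0(A,X),P)\cong H^0(A,[X,P]),
\end{equation}
which is the universal coefficients isomorphism of \cite{GLS}.

\begin{theorem}[{\cite[Theorem~4.6]{GLS}}]\label{thm:homology}
$H_0(A,-)$ is left 2-adjoint to $[A,-]\colon\Cat\to\Bim_A$.
\end{theorem}

\begin{proof}
Written as a function of two variables, a morphism $X\to[A,P]$ is a functor
$F\colon X\times A\to P$ with $F(xb,c)=F(x,bc)$, together with natural maps
$\rho_{a,x,c}\colon F(x,ca)\to F(ax,c)$ such that $\rho_{I,x,c}=1$ and
\[
\rho_{ab,x,c}=\rho_{a,bx,c}\circ\rho_{b,x,ca},\qquad
\rho_{a,x,bc}=F(\lambda_{a,x,b},c)\circ\rho_{a,xb,c}.
\]
With $c$ as the outer variable, these same data and equations describe a
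morphism $A^\circ\to[X,P]^\circ$. The 2-cells also agree, with their direction
reversed. Theorem~\ref{thm:cohomology} for $A^\circ$ now gives
\[
\Bim_A(X,[A,P])\cong\Bim_{A^\circ}(A^\circ,[X,P]^\circ)\op
\cong H^0(A,[X,P])\cong\Cat(H_0(A,X),P),
\]
2-naturally in $P$.
\end{proof}

Explicitly, a functor $(f,\phi)\colon H_0(A,X)\to P$ corresponds to
$F(x,c)=f(xc)$ and $\rho_{a,x,c}=f\lambda_{a,x,c}\circ\phi_{xc,a}$.

\subsection{The cap product}

\begin{construction}\label{con:cap}
By the two theorems, an object $(x,\xi)$ of $H^0(A,X)$ and a functor
$(f,\phi)\colon H_0(A,X)\to P$ are a composable pair of morphisms
\[
A\longrightarrow X\longrightarrow[A,P].
\]
Their composite is an object of $H^0(A,[A,P])$, and so by \eqref{eq:uct} a
functor $H_0(A,A)\to P$. Composition is functorial in both variables. Taking
$(f,\phi)$ to be the identity, so that the second morphism is the unit of the
adjunction, we obtain the cap product
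$H^0(A,X)\times H_0(A,A)\to H_0(A,X)$ of \cite[Construction~4.8]{GLS}.

The composite is the functor $c\mapsto f(xc)$, equipped with the maps
\begin{equation}\label{eq:cap}
f(\xi_ac)\circ f\lambda_{a,x,c}\circ\phi_{xc,a}\colon f(xca)\to f(xac).
\end{equation}
The same construction for $A^\circ$, $X^\circ$ and $P\op$ gives a second functor
$H_0(A,A)\to P$, the \emph{mirror cap product}. It is $c\mapsto f(cx)$, equipped
with the maps
\begin{equation}\label{eq:mirrorcap}
\phi_{cx,a}\circ f\lambda_{c,x,a}\circ f(c\xi_a)\colon f(cax)\to f(acx).
\end{equation}
\end{construction}

\begin{theorem}[{\cite[Examples~4.5 and~4.9]{GLS}}]\label{thm:BS}
Let $A=\bbm\op$. Functors $H_0(A,A)\to P$ are augmented duplicial objects in $P$,
and functors $H_0(A,\Delta\op)\to P$ are duplicial objects. The mirror cap
product of a right and a left $\lambda$-coalgebra is the B\"ohm--\c Stefan object
\eqref{eq:BS}.
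\end{theorem}

\begin{proof}
By \eqref{eq:uct} and Example~\ref{ex:coalg}, a functor $H_0(A,A)\to P$ is an
augmented simplicial object $F\colon\bbm\op\to P$ with maps
$t_n\colon F(n+1)\to F(1+n)$, natural in $n$, which satisfy \eqref{eq:left}. Here
$F(n+1)$ is the object of $n$-simplices. Naturality is the right-hand column of
\eqref{eq:d} and \eqref{eq:s}. Equations \eqref{eq:left} are the left-hand
column, together with $d_0t_0=d_0$ for the augmentation. For the sub-bimodule
$\Delta\op$ of non-empty ordinals we get just the instances not involving $t_0$,
and Lemma~\ref{lem:cone} applies. Finally, \eqref{eq:mirrorcap} with $a=1$ and
$c=n$ is \eqref{eq:BS}.
\end{proof}

\begin{remark}\label{rmk:mirror}
The cap product \eqref{eq:cap} itself gives the companion duplicial object of
\cite{KKS}, whose $n$-simplices are $fh^{n+1}x$. The two objects are not
distinguished in \cite[Example~4.9]{GLS}; Construction~\ref{con:cap} produces
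both. Since it is functorial in $(x,\xi)$, it also applies to right
$\lambda$-coalgebra structures on functors $Y\to X$.
\end{remark}

\section{Duplicial structure on nerves}\label{sec:nerves}

By Lemma~\ref{lem:cone}, our task is to classify cone operators. We begin with
categories, where the method can be seen without any 2-cells.

\subsection{Duplicial structure on categories}

\begin{proposition}\label{prop:slices}
Duplicial structures on the nerve of a category $C$ correspond bijectively to
choices of an initial object $\epsilon_x\colon tx\to x$ in each slice $C/x$.
\end{proposition}

\begin{proof}
Given a cone operator, put $\epsilon_x=sx$. By \eqref{eq:last}, $s$ prefixes a
string $x_0\to\dots\to x_n$ with an arrow which makes the total composite
$\epsilon_{x_n}$. In particular $\epsilon_x=f\cdot tf$ for each $f\colon a\to x$,
and $t\epsilon_x=1$ because $ss=s_0s$. Suppose that also $\epsilon_x=fg$. Apply
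$s$ to the string $tx\xrightarrow{g}a\xrightarrow{f}x$. By \eqref{eq:last}, the
edges from the apex to $tx$ and to $a$ are $t\epsilon_x=1$ and $tf$, so that
$g=tf$. Thus $\epsilon_x$ is initial, and the $\epsilon_x$ determine $s$.

Conversely, given initial objects, there is exactly one way to prefix a string as
above, and this defines $s$ with $d_0s=1$. In each remaining equation of
\eqref{eq:cone}, both sides have the same zeroth face and the same total
composite $\epsilon_{x_n}$, and so they are equal.
\end{proof}

Let $p\colon C\to\Pi_1(C)$ be the identity-on-objects functor which freely
inverts all the arrows of $C$.

\begin{theorem}[{\cite[Theorem~5.2]{GLS}}]\label{thm:cat}
Duplicial structures on the nerve of $C$ correspond bijectively to adjunctions
$\ell\dashv p$, the counit having components $\epsilon_x$.
\end{theorem}

\begin{proof}
Write $\Pi=\Pi_1(C)$, and consider three conditions on an object $z$:
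\begin{enumerate}
\item every arrow $z\to b$ is initial in $C/b$;
\item the functor $C(z,-)$ sends every arrow to a bijection;
\item $p\colon C(z,a)\to\Pi(z,a)$ is a bijection for every $a$.
\end{enumerate}
The first two say the same thing, and (3) implies (2) since $\Pi$ is a groupoid.
If (2) holds, then $C(z,-)$ extends to a functor $F$ on $\Pi$, and $p$ gives a
natural transformation $F\to\Pi(z,-)$. The transformation $\Pi(z,-)\to F$
classifying $1_z$ is inverse to it by the Yoneda lemma, as both composites fix
$1_z$. So the three conditions are equivalent.

An adjunction $\ell\dashv p$ is a choice of a universal arrow
$\eta_x\colon x\to pz$ for each $x$. As $\eta_x$ is invertible, it is universal
exactly when $z$ satisfies (3), and then $\eta_x^{-1}=p\epsilon_x$ for a unique
$\epsilon_x\colon z\to x$, which is the counit. An adjunction is therefore a
choice, for each $x$, of an arrow $\epsilon_x\colon z\to x$ whose domain
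satisfies (1). Such arrows are certainly initial in their slices.

By Proposition~\ref{prop:slices} it remains to show that, if every slice has an
initial object and $\epsilon_x\colon z\to x$ is initial, then $z$ satisfies (1).
When a category $D$ has an initial object, an object of $D/d$ is initial exactly
when its domain is initial in $D$. Applied to $C/z\cong(C/x)/\epsilon_x$, this
shows that $1_z$ is initial in $C/z$. Applied to $C/z\cong(C/b)/g$, it then shows
that each $g\colon z\to b$ is initial in $C/b$.
\end{proof}

\subsection{Duplicial structure on bicategories}

Let $B$ be a bicategory. In equations between 2-cells we suppress the
associativity and unit constraints, as the coherence theorem \cite{MP} allows;
equations between arrows are meant literally. An $n$-simplex of the nerve $NB$
\cite{Duskin} consists of objects $x_i$, arrows $f_{ij}\colon x_i\to x_j$ and
2-cells $\alpha_{ijk}\colon f_{jk}f_{ij}\to f_{ik}$, for
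$0\le i\le j\le k\le n$. The $f_{ii}$ are identities, the $\alpha_{iij}$ and
$\alpha_{ijj}$ are unit constraints, and
\begin{equation}\label{eq:tetra}
\alpha_{ikl}\circ f_{kl}\alpha_{ijk}=\alpha_{ijl}\circ\alpha_{jkl}f_{ij}
\end{equation}
for $i\le j\le k\le l$; this is automatic if two indices coincide. The simplicial
operators act by reindexing.

A 2-cell $e\colon fu\to v$ is a \emph{right lifting} of $v$ through $f$ if, for
every $g$ parallel to $u$, the map $\psi\mapsto e\circ f\psi$ is a bijection from
2-cells $g\to u$ to 2-cells $fg\to v$.

\begin{theorem}[{\cite[Theorem~5.6]{GLS}}]\label{thm:bicat}
Duplicial structures on $NB$ correspond bijectively to choices of
\begin{itemize}
\item[(a)] an arrow $\epsilon_x\colon tx\to x$ for each object $x$, and
\item[(b)] a right lifting $e_f\colon f\cdot tf\to\epsilon_x$ of $\epsilon_x$
through each arrow $f\colon a\to x$,
\end{itemize}
such that
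\begin{itemize}
\item[(c)] $t1_x=\epsilon_x$, and $e_{1_x}$ is the left unit constraint;
\item[(d)] $t\epsilon_x=1_{tx}$, and $e_{\epsilon_x}$ is the right unit
constraint.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\tri f$ for $e_f$ regarded as a 2-simplex, so that its faces $d_0$, $d_1$,
$d_2$ are $f$, $\epsilon_x$, $tf$. Conditions (c) and (d) say that
$\tri{1_x}=s_1\epsilon_x$ and $\tri{\epsilon_x}=s_0\epsilon_x$.

\emph{From cones to liftings.} Given a cone operator, put $\epsilon_x=sx$ and
$\tri f=sf$. Then (c) and (d) are the equations $ss_0x=s_1sx$ and $ssx=s_0sx$. To
see that $e_f$ is a right lifting, take a 2-cell $\phi\colon fg\to\epsilon_x$ and
regard it as a 2-simplex $\tau$. Since $s\epsilon_x=s_0\epsilon_x$, equation
\eqref{eq:tetra} identifies the solutions $\psi$ of $e_f\circ f\psi=\phi$ with
the 3-simplices $\omega$ satisfying
\[
d_0\omega=\tau,\qquad d_1\omega=sf,\qquad d_2\omega=s\epsilon_x,
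\]
where $\psi$ is the 2-cell of $d_3\omega$. One such 3-simplex is $s\tau$. If
$\omega$ is any such, then by \eqref{eq:d} and \eqref{eq:ts} the faces of
$t\omega$ are, in order,
\[
d_3\omega,\qquad t\tau,\qquad s_0tf,\qquad s_0t\epsilon_x.
\]
The last two carry unit constraints, so \eqref{eq:tetra} for $t\omega$ says that
the first two carry the same 2-cell. Thus $\psi$ must be the 2-cell of $t\tau$,
and is unique.

\emph{From liftings to cones.} Suppose given (a)--(d). Call a simplex $\omega$
with vertices $-1,0,\dots,n$, where $n\ge0$, \emph{standard} if
$\omega_{-1,i,n}=\tri{\omega_{i,n}}$ for $0\le i\le n$. We claim that each
$n$-simplex $\sigma=(x_i,f_{ij},\alpha_{ijk})$ is the zeroth face of exactly one
standard simplex.

The apex must be $tx_n$, the edge from the apex to $x_i$ must be $u_i=tf_{in}$,
and the 2-cell at $(-1,i,n)$ must be $e_i=e_{f_{in}}$. For the 2-cell
$\beta_{ij}\colon f_{ij}u_i\to u_j$ at $(-1,i,j)$, equation \eqref{eq:tetra} at
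$(-1,i,j,n)$ reads
\begin{equation}\label{eq:beta}
e_j\circ f_{jn}\beta_{ij}=e_i\circ\alpha_{ijn}u_i,
\end{equation}
and this has exactly one solution by (b). The solution is the unit constraint if
$i=j$, and by (c) it is $e_i$ if $j=n$, as required. It remains to check
\eqref{eq:tetra} at $(-1,i,j,k)$, namely that
$\beta_{jk}\circ f_{jk}\beta_{ij}=\beta_{ik}\circ\alpha_{ijk}u_i$. By (b) we may
do so after applying $e_k\circ f_{kn}(-)$, and then
\begin{align*}
e_k\circ f_{kn}(\beta_{jk}\circ f_{jk}\beta_{ij})
&=e_j\circ\alpha_{jkn}u_j\circ f_{kn}f_{jk}\beta_{ij}
 &&\text{by \eqref{eq:beta}}\\
&=e_j\circ f_{jn}\beta_{ij}\circ\alpha_{jkn}f_{ij}u_i
 &&\text{by interchange}\\
&=e_i\circ(\alpha_{ijn}\circ\alpha_{jkn}f_{ij})u_i
 &&\text{by \eqref{eq:beta}}\\
&=e_i\circ(\alpha_{ikn}\circ f_{kn}\alpha_{ijk})u_i
 &&\text{by \eqref{eq:tetra} for $\sigma$}\\
&=e_k\circ f_{kn}(\beta_{ik}\circ\alpha_{ijk}u_i)
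 &&\text{by \eqref{eq:beta}.}
\end{align*}

This proves the claim; let $s\sigma$ be the standard simplex on $\sigma$. The
simplices $d_{i+1}s\sigma$ (for $i<n$) and $s_{i+1}s\sigma$ are standard, because
the triangles to be checked are among those already checked for $s\sigma$. So is
$s_0s\sigma$, since its one further triangle is $s_0\epsilon_{x_n}$, which is
$\tri{\epsilon_{x_n}}$ by (d). Their zeroth faces are $d_i\sigma$, $s_i\sigma$
and $s\sigma$, and so uniqueness gives \eqref{eq:cone}.

\emph{The constructions are inverse.} By (c), the simplices $\epsilon_x$ and
$\tri f$ are standard, so the operator just constructed returns the given data.
Conversely, for any cone operator, \eqref{eq:last} says that $s\sigma$ is
standard for the associated data, so these data return the operator.
\end{proof}

\begin{remark}\label{rmk:unit}
The condition on $e_{1_x}$ in (c) is not listed in the first arXiv version of
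\cite[Theorem~5.6]{GLS}. It holds in every duplicial structure, and it does not
affect existence, since the left unit constraint is always a right lifting. It is
needed for a bijection: when $\epsilon_x\ne1_x$, the other conditions allow
$e_{1_x}$ to be altered by any automorphism of $\epsilon_x$.
\end{remark}

\subsection{Monoidal categories}

Regard a monoidal category $C$ as a bicategory with one object. Then (a) is a
choice of an object $d$, and (b) is a choice of a representing object $[x,d]$ for
each functor $C(x\otimes-,d)$. Condition (c) can always be arranged, and (d) can
be arranged exactly when the map $I\to[d,d]$ induced by $d\otimes I\cong d$ is
invertible. These two choices do not conflict when $d=I$, since the two unit
constraints of $I$ agree. We recover the criterion of \cite[Section~5.3]{GLS}:
the nerve of $C$ admits a duplicial structure if and only if there is an object
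$d$ for which all the $[x,d]$ exist and $I\to[d,d]$ is invertible.

\end{document}
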